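\documentclass[10pt,twoside]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Qb}{\overline{\Q}}
\newcommand{\Fb}{\overline{\F}}
\newcommand{\bX}{\mathbf X}
\newcommand{\bN}{\mathbf N}
\newcommand{\bY}{\mathbf Y}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\U}{\mathcal U}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Cos}{\operatorname{Cos}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\PSL}{{\sf PSL}}
\newcommand{\PGL}{{\sf PGL}}
\newcommand{\GL}{{\sf GL}}
\newcommand{\sy}[1]{{\sf S}_{#1}}
\newcommand{\alt}[1]{{\sf A}_{#1}}
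\renewcommand{\wr}{\,{\sf wr}\,}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Limits of vertex-primitive graphs]{The infinite limits of finite
vertex-primitive graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A limit graph is an infinite connected graph to which a sequence of finite
vertex-primitive graphs converges locally. Trofimov asked for a description
of these graphs (Kourovka Notebook, Problem~12.89). We give a necessary and
sufficient condition: the limit graphs are the Cayley graphs of the groups
$\Z^n$ and the coset graphs of two families of finitely generated linear
groups, one in characteristic zero and one in positive characteristic. It
follows that there are only countably many limit graphs, that each of them
covers finite vertex-primitive graphs converging to it, and that the Cayley
graphs of the groups $\Z^n$ are the only amenable ones.
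\end{abstract}

\maketitle

\section{Introduction}

A graph is {\em vertex-primitive} if its automorphism group is primitive on
its vertices. A sequence $\Gamma_1,\Gamma_2,\ldots$ of finite connected
vertex-transitive graphs {\em converges} to a connected graph $\Gamma$ if,
for each $r$, the rooted balls of radius $r$ in $\Gamma$ are isomorphic to
those in $\Gamma_i$ for all large $i$. If $\Gamma$ is infinite and the
$\Gamma_i$ are vertex-primitive, then $\Gamma$ is called a {\em limit graph}.
The limit graphs of valency $d$ record the possible local structures of large
vertex-primitive graphs of valency $d$. Trofimov posed the problem of
describing them in 1992~\cite[Problem~12.89]{kourovka}.

Giudici, Li, Praeger, Seress and Trofimov~\cite{glpst} showed that every limit
graph comes from a sequence of primitive groups of affine, almost simple or
product action type, and they analysed these three types. The affine type
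leads to Cayley graphs of $\Z^n$ and was studied further by
Kostousov~\cite{kostousov}. To our knowledge, no characterisation of the
graphs arising from the other two types has been given.

Here we characterise the limit graphs of all types. Besides the Cayley graphs
of $\Z^n$ there are two families. Each is built from a finite group $H$
inside an infinite linear group, by adjoining an {\em arbitrary} finite set of
elements to $H$ and forming the coset graph. In the first family $H$ is a
finite group of automorphisms of a semisimple Lie algebra in characteristic
zero, and it satisfies two conditions that can be tested in a single number
field. In the second family $H$ normalises a direct power of a finite group of
Lie type, and the linear group is obtained by a transcendental extension of
the field of definition. The precise statement is Theorem~\ref{main}. It has
the following consequences.

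\begin{theorem}\label{thA}
There are only countably many limit graphs, and each limit graph $\Gamma$ has
the following properties.
\begin{enumerate}
\item[(i)] A finitely generated linear group $L$ acts vertex-transitively on
$\Gamma$ with finite stabilisers, and $\Gamma$ is the limit of a sequence of
finite vertex-primitive graphs which it covers and which are its quotients by
normal subgroups of $L$.
\item[(ii)] Either $\Gamma$ is a Cayley graph of $\Z^n$ for some $n$, or
$\Gamma$ is non-amenable.
\end{enumerate}
\end{theorem}

Theorem~\ref{main} is a parametrisation. We do not decide when two sets of
parameters give isomorphic graphs. Nor do we list the groups $H$ of the first
family in all dimensions, a task that involves the irreducible
representations of all finite quasisimple groups.

Some of our methods come from earlier work. Ultraproducts of primitive groups
were studied by Liebeck, Macpherson and Tent~\cite{lmt}. The idea of
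controlling maximal subgroups of bounded order by a finiteness theorem of
Martin is due to Liebeck, Martin and Shalev~\cite{lms}. The construction of
ultraproducts of finite fields with a prescribed field of algebraic numbers
goes back to Ax~\cite{ax}.

The paper is arranged as follows. Section~\ref{seccos} translates convergence
of graphs into the language of groups. In Section~\ref{secmain} we define the
two families, state Theorem~\ref{main} and give examples. In
Section~\ref{secsmall} we determine the fields over which primitive groups
with a small point stabiliser are defined. The two families are treated in
Sections~\ref{seczero} and~\ref{secpos}, and the proofs of
Theorems~\ref{main} and~\ref{thA} are completed in Section~\ref{secproof}.

The classification of the finite simple groups is used to show that our list
is complete, both directly and through~\cite{cpss,hartley,lps}.

Graphs are simple and undirected. Algebraic groups are printed in bold, and a
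tilde denotes the simply connected cover. Fixed points are indicated by a
superscript, as in $\fn^H$ and $\bX^\Phi$. Throughout, $\U$ is a
non-principal ultrafilter on the positive integers, and {\em almost all}
refers to $\U$. We use {\L}o\'s's Theorem without comment.

\section{Coset graphs and their limits}\label{seccos}

Let $H$ be a finite subgroup of a group $G$. A {\em connection set} for $H$
in $G$ is a non-empty finite subset $S$ of $G\setminus H$ such that
$S=S^{-1}=HSH$. The {\em coset graph} $\Cos(H,S)$ has as vertices the right
cosets of $H$ in $\langle S\rangle$, and $Hx$ is adjacent to $Hy$ if
$yx^{-1}\in S$. This graph is connected and has valency $|S|/|H|$, and
$\langle S\rangle$ acts transitively on its vertices. Conversely, suppose that
$G$ is vertex-transitive on a finite connected graph with at least one edge.
Then the graph is $\Cos(G_\alpha,S)$, where $\alpha$ is a vertex and $S$
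consists of the elements that move $\alpha$ to a neighbour.

\begin{lemma}\label{limit}
\begin{enumerate}
\item[(a)] Suppose that $S_i$ is a connection set for $H_i$ in $G_i$, that
$|H_i|$ is bounded, and that the graphs $\Cos(H_i,S_i)$ converge to $\Gamma$.
Let $H$ and $S$ be the ultraproducts of the $H_i$ and the $S_i$ in
$\prod G_i/\U$. Then $\Gamma\cong\Cos(H,S)$.
\item[(b)] Let $S$ be a connection set for $H$ and put $L=\langle S\rangle$.
Let $\pi_i:L\to G_i$ be homomorphisms to finite groups such that
$|G_i|\to\infty$, each $\pi_i(H)$ is a maximal subgroup of $G_i$, and each
non-trivial element of $L$ lies in only finitely many of the kernels. Then
$\pi_i$ is surjective for large $i$, and $\Cos(H,S)$ is a limit graph. Its
quotients by the $\ker\pi_i$ converge to it, and for large $i$ they are
vertex-primitive and are covered by it.
\end{enumerate}
\end{lemma}
\begin{proof}
The ball of radius $r$ about $H$ consists of the cosets $Hw$, where $w$ is a
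word of length at most $r$ in $S$. Two such vertices $Hw$ and $Hw'$ are equal
if $w'w^{-1}\in H$ and adjacent if $w'w^{-1}\in S$. So the ball is determined
by finitely many equations and inequations in the elements of $H\cup S$.

In~(a), these hold in the ultraproduct exactly when they hold for almost all
$i$. Thus $\Gamma$ and $\Cos(H,S)$ have isomorphic rooted balls of every
radius, and they are isomorphic by K\"onig's Lemma.

In~(b), the equations and inequations are preserved by $\pi_i$ for large $i$.
In particular $\pi_i(L)>\pi_i(H)$, so $\pi_i$ is surjective and $L$ is
infinite. The quotient graph is $\Cos(\pi_i(H),\pi_i(S))$, and $G_i$ is
primitive on its vertices. The quotient map is an isomorphism on balls of any
given radius once $i$ is large.
\end{proof}

\section{The three families of limit graphs}\label{secmain}

In this section we state our main result. We first define the data, called
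seeds, from which the two non-abelian families are built.

Let $\fn\neq0$ be a finite-dimensional semisimple Lie algebra over a field $K$
of characteristic zero, and let $\bN$ be its adjoint group. For an extension
$E$ of $K$, let $\bN(E)^+$ be the image of $\widetilde\bN(E)$ in $\bN(E)$.
Given a finite subgroup $H$ of $\Aut\fn$, put
$$
G(E)=\bN(E)^+H\leq\Aut(\fn\otimes E).
$$
We consider two conditions.
\begin{enumerate}
\item[(S1)] The only $H$-invariant subalgebras of $\fn$ are $0$ and $\fn$.
\item[(S2)] No finite subgroup of $G(K)$ properly contains $H$.
\end{enumerate}
The triple $(K,\fn,H)$ is an {\em arithmetic seed} if (S1) and (S2) hold and
$K$ is the fixed field of one automorphism of $\Qb$. The identity
automorphism, for which $K=\Qb$, is allowed.

Next let $\bX$ be a simple adjoint Chevalley group in characteristic $p$. We
identify $\bX$ with $\bX(\Fb_p)$ when no ring is specified. Call $\bX$
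{\em special} if it has type $B_2$ or $F_4$ with $p=2$, or type $G_2$ with
$p=3$, and {\em ordinary} otherwise. Let $\delta$ be the $p$-power Frobenius
endomorphism if $\bX$ is ordinary, and the standard isogeny whose square is
this endomorphism if $\bX$ is special. Let $\Sigma$ be the group of algebraic
graph automorphisms of $\bX$.

An {\em admissible algebra} is a perfect commutative $\F_p$-algebra $E$ with
an automorphism $\vartheta$, where $\vartheta(x)=x^p$ if $\bX$ is ordinary and
$\vartheta^2(x)=x^p$ if $\bX$ is special. Homomorphisms of admissible algebras
are required to commute with $\vartheta$. Put
$\bar E=\Fb_p\otimes_{\F_p}E$ and
$$
D(E)=\bX(\bar E)\rtimes(\Sigma\times\langle\delta\rangle),
$$
where $\langle\delta\rangle$ is infinite cyclic and $\delta$ acts on
$\bX(\bar E)$ as $\delta\circ(1\otimes\vartheta)^{-1}$. In the ordinary case
this simply applies the Frobenius map to the factor $\Fb_p$ of $\bar E$. The
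group $D(E)$ also acts on $\widetilde\bX(\bar E)$. The exponent of $\delta$
defines a homomorphism $\deg:D(E)\to\Z$.

Fix $\Psi=\tau\delta^b$ with $\tau\in\Sigma$ and $b\geq1$. Let $T(E)$ be the
image of $\widetilde\bX(\bar E)^\Psi$ in $\bX(\bar E)$, and put
$$
\Lambda(E)=C_{D(E)}(\Psi)/\langle\Psi\rangle.
$$
Then $T(E)$ is a normal subgroup of $\Lambda(E)$, and both are functors of
$E$. The group $T_0=T(\F_p)$ is a finite group of Lie type. The group
$\Lambda=\Lambda(\F_p)$ is finite, and it is $\Aut T_0$ when $T_0$ is simple.

The triple $(\bX,\Psi,H)$ is a {\em subfield seed} if $T_0$ is neither
$A_1(2)$ nor ${}^2B_2(2)$ and, for some $k\geq1$, the group $H$ satisfies
$$
T_0^k\leq H\leq\Lambda\wr\sy k
$$
and is transitive on the $k$ coordinates. For such a seed we put
$$
G(E)=T(E)^kH\leq\Lambda(E)\wr\sy k.
$$
If $E$ is a field in which $\F_p$ is algebraically closed, then $\bar E$ is a
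field, and so $G(E)$ is linear.

\begin{theorem}\label{main}
A graph $\Gamma$ is a limit graph if and only if one of the following holds.
\begin{enumerate}
\item[(i)] $\Gamma$ is a Cayley graph of $\Z^n$, for some $n\geq1$, with
respect to a finite generating set.
\item[(ii)] $\Gamma\cong\Cos(H,S)$, where $(K,\fn,H)$ is an arithmetic seed,
$E$ is a field in which $K$ is algebraically closed, and $S$ is any connection
set for $H$ in $G(E)$.
\item[(iii)] $\Gamma\cong\Cos(H,S)$, where $(\bX,\Psi,H)$ is a subfield seed,
$E$ is an admissible field in which $\F_p$ is algebraically closed, and $S$ is
any connection set for $H$ in $G(E)$.
\end{enumerate}
The seed can be chosen so that $|H|$, and in case~{\rm(ii)} also $\dim\fn$,
are bounded in terms of the valency of $\Gamma$.
\end{theorem}

\begin{example}
Let $K=\Qb$ and $\fn=\mathfrak{sl}_2(K)$, and let $H$ be $\sy4$ or $\alt5$.
Then $H$ is irreducible on $\fn$ and is a maximal finite subgroup of
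$\PGL_2(K)$, so we have an arithmetic seed. Taking $E=\C$, we see that every
connection set for $H$ in $\PGL_2(\C)$ gives a limit graph. For instance, the
rotation group of each of the four compact regular honeycombs of hyperbolic
$3$-space lies in $\PGL_2(\C)$ and has vertex stabiliser $\sy4$ or $\alt5$.
Hence the edge graphs of these honeycombs are limit graphs.
\end{example}

\begin{example}
The field $K$ matters. The group $H=\alt4$ does not give a seed over $\Qb$,
since (S2) fails. However, let $K$ be the fixed field of an automorphism that
fixes $\sqrt{-1}$ and moves both $\sqrt2$ and $\sqrt5$. Then $\PSL_2(K)$
contains $\alt4$ but no element of order $4$ or $5$. So
$(K,\mathfrak{sl}_2(K),\alt4)$ is an arithmetic seed.
\end{example}

\begin{example}
Let $\bX=\PGL_2$ and $\Psi=\delta^b$, where $q=p^b>2$, and let
$H=\PSL_2(q)$. Take $E$ to be the perfect closure of $\F_p(t)$. Then $G(E)$
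contains $\PSL_2(\F_q(t))$, so every connection set for $H$ in this group
gives a limit graph.
\end{example}

\section{Primitive groups with a small point stabiliser}\label{secsmall}

In this section $h$ is a fixed integer. The words {\em bounded} and
{\em large} are to be understood in terms of $h$ alone. Our first lemma is
essentially the reduction made in~\cite{glpst}; we include a short proof.

\begin{lemma}\label{ons}
Let $G$ be a finite primitive group with point stabiliser $H$, where
$|H|\leq h$ and $|G|$ is large. Then one of the following holds.
\begin{enumerate}
\item[(a)] $G=V\rtimes H$, where $V$ is elementary abelian of order $p^n$ and
$n\leq h$.
\item[(b)] There is an almost simple group $X$, whose socle $T$ is of Lie type
and of bounded rank, and there is a core-free maximal subgroup $M$ of $X$,
such that $|M|\leq h$ and $A=M\cap T\neq1$. For some $k\leq h$ we have
$$
G=T^kH\leq X\wr\sy k\quad\mbox{and}\quad A^k\leq H\leq M\wr\sy k,
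$$
and $H$ is transitive on the coordinates.
\end{enumerate}
In case~{\rm(b)},
\begin{equation}\label{star}
\mbox{every proper $M$-invariant subgroup of $T$ is contained in $A$.}
\end{equation}
\end{lemma}
\begin{proof}
Let $N$ be a minimal normal subgroup of $G$, so that $G=NH$. If $N$ is abelian
then $H$ is irreducible on $N$, and~(a) holds. Otherwise $N=T^k$ with $T$
simple, and $H$ is transitive on the factors. Hence $k\leq h$ and $|T|$ is
large. We apply the O'Nan--Scott Theorem~\cite{lps}. In the diagonal types,
their product actions, and the twisted wreath type, $T$ is a section of $H$,
which is impossible. The remaining types give~(b), apart from the assertion
about the isomorphism type of $T$.

Let $Y$ be an $M$-invariant subgroup of $T$ that is not contained in $A$. Then
$YM=X$, so $Y$ is normal in $X$ and $Y=T$. This proves~\eqref{star}. In
particular, $T=\langle g^M\rangle$ for every $g\in T\setminus A$.

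If $T$ is alternating of degree $n\geq7$, we may take $g$ to be a $3$-cycle,
and we obtain $n\leq3h$. If $T$ is classical of dimension $n>8$, we may take
$g$ to be a long root element. Each element of $g^M$ then acts trivially on a
subspace of codimension at most $2$, and so $n\leq2h$. As $|T|$ is large, $T$
is of Lie type and its rank is bounded.
\end{proof}

Write $D=D(\F_p)=\Aut\bX\rtimes\langle\delta\rangle$, where
$\Aut\bX=\bX\rtimes\Sigma$. An element $\Phi\in D$ of positive degree is a
Steinberg endomorphism. By the Lang--Steinberg Theorem it is $\bX$-conjugate
to an element of $\Sigma\times\langle\delta\rangle$. Put
$T_\Phi=O^{p'}(\bX^\Phi)$; this is the image of $\widetilde\bX^\Phi$. The
group $T$ of Lemma~\ref{ons}(b) is $T_\Phi$ for suitable $\bX$ and $\Phi$, and
$$
\Aut T=C_D(\Phi)/\langle\Phi\rangle
$$
by~\cite[Section~2.5]{gls}.

A subgroup $A$ of $\bX$ is {\em irreducible} if it lies in no proper parabolic
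subgroup. It is {\em completely reducible} if it lies in a Levi subgroup of
each parabolic subgroup containing it~\cite{serre}. We need four known
results.
\begin{enumerate}
\item[(R1)] If $A$ is not completely reducible, then some proper parabolic
subgroup is invariant under $N_D(A)$. This is the Centre
Theorem~\cite{mt,lrc,rc}, applied to the fixed subcomplex of $A$ in the
building of $\bX$.
\item[(R2)] Let $\mathbf U\neq1$ be a connected unipotent subgroup of a
semisimple group, in any characteristic. Then the normaliser of $\mathbf U$
lies in a proper parabolic subgroup that is invariant under all automorphisms
stabilising $\mathbf U$~\cite{bt}.
\item[(R3)] There are only finitely many conjugacy classes of irreducible
subgroups of a given finite order in $\bX$~\cite{martin}.
\item[(R4)] The order of a finite non-abelian simple group is bounded in terms
of the order of any one of its automorphisms and the number of fixed points of
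that automorphism~\cite{hartley}.
\end{enumerate}

\begin{proposition}\label{field}
Let $T=T_\Phi$ and $M$ be as in Lemma~$\ref{ons}${\rm(b)}, with $|T|$ large.
Then one of the following holds.
\begin{enumerate}
\item[(a)] $\deg\Phi$ is bounded.
\item[(b)] $\Phi=\Psi^m$, where $\Psi\in D$ and $m$ is a prime. Both $p$ and
$\deg\Psi$ are bounded,
$$
T_\Psi\leq M\leq C_D(\Psi)/\langle\Phi\rangle,
$$
and $T_\Psi$ is neither $A_1(2)$ nor ${}^2B_2(2)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\widetilde M$ be the preimage of $M$ in $C_D(\Phi)$. Then
$\Phi\in\widetilde M\leq N_D(A)$.

First we show that $A$ is irreducible and that $C_\bX(A)$ is finite. If $A$
were not completely reducible, then (R1) would give a proper parabolic
subgroup invariant under $\widetilde M$. Its intersection with $T$ would be a
proper $M$-invariant subgroup containing a Sylow $p$-subgroup of $T$, contrary
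to~\eqref{star}. So $A$ is completely reducible.

The connected group $C_\bX(A)^\circ$ has a $\Phi$-stable maximal torus
$\mathbf S$. The eigenvalues of $\Phi$ on the character group of $\mathbf S$
have absolute value $Q=p^{\deg\Phi}$, or $Q=p^{(\deg\Phi)/2}$ in the special
case. Hence $|\mathbf S^\Phi|\geq(Q-1)^{\dim\mathbf S}$. Now $Q$ is large,
$|\bX^\Phi:T|$ is bounded, and $C_T(A)\leq A$ by~\eqref{star}. Therefore
$\mathbf S=1$. It follows that $A$ lies in no proper Levi subgroup, and so $A$
is irreducible. Also $C_\bX(A)^\circ$ is unipotent, so it is trivial by~(R2).

Next we show that $B=N_D(A)$ has a central element of bounded positive degree.
The finite set $C_\bX(A)$ is defined by equations of bounded degree in a
bounded number of variables, so its order is bounded by B\'ezout's Theorem.
Thus $B_0=B\cap\Aut\bX$ has bounded order.

The number of $\bX$-classes of irreducible subgroups of order at most $h$ is
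also bounded. For $p\leq h$ this follows from~(R3). For $p>h$ and a group $F$
of order at most $h$, the cohomology group $H^1(F,\Lie\bX)$ vanishes for every
homomorphism $F\to\bX$. Hence each $\bX$-orbit on the variety
$\operatorname{Hom}(F,\bX)$ is open, and this variety has a bounded number of
components, again by B\'ezout's Theorem.

Since $\delta$ permutes these classes, a bounded power of $\delta$ fixes the
class of $A$. Thus $B=B_0\langle e\rangle$ for some $e$ of bounded positive
degree. The element $z=e^{|\Aut B_0|}$ is central in $B$, as required.

Now let $C=C_B(\widetilde M)$, so that $z,\Phi\in C$. Suppose that
$1\neq x\in C\cap B_0$. Then $x$ commutes with $\Phi$, and it induces a
non-trivial automorphism of $T$ which has bounded order and commutes with $M$.
By~\eqref{star} we have $C_T(x)\leq A$, which contradicts~(R4). Hence $\deg$
is injective on $C$. Therefore $C=\langle\Psi\rangle$ with
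$0<\deg\Psi\leq\deg z$, and $\Phi=\Psi^m$ for some $m\geq1$. If $m=1$ then~(a)
holds.

Suppose that $m>1$. For each proper divisor $m'$ of $m$, the group
$T_{\Psi^{m'}}$ is a proper $M$-invariant subgroup of $T$, and so it lies in
$A$. Taking $m'=1$ shows that $T_\Psi\leq M$ and that $p$ is bounded. Thus $m$
is large. If $m$ were composite, we could take $m'\geq\sqrt m$, and then $A$
would be large. So $m$ is prime.

Finally, suppose that $T_\Psi$ is $A_1(2)$ or ${}^2B_2(2)$. Then
$C_D(\Psi)=T_\Psi\times\langle\Psi\rangle$, and $m>h$ gives $M=T_\Psi$. This
group has a normal subgroup of order $3$ or $5$, whose centraliser in $T$ is a
large torus. That contradicts~\eqref{star}.
\end{proof}

\section{Seeds in characteristic zero}\label{seczero}

In this section $\fn\neq0$ is a semisimple Lie algebra over a field of
characteristic zero, and $H$ is a finite subgroup of $\Aut\fn$. Note that (S1)
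implies $\fn^H=0$, because a line in $\fn^H$ would be an invariant subalgebra.
We use the theorem of Borel and Mostow~\cite{bm} that a finite abelian group
of automorphisms of $\fn$ stabilises a Cartan subalgebra, and that a finite
cyclic group of automorphisms fixes a non-zero vector.

We begin with a rigidity lemma. The tangent space calculations in its proof
are those of~\cite{richardson,weil}.

\begin{lemma}\label{rigid}
Suppose that $\fn$ is defined over $K$ and that $\fn^H=0$. Let $K'$ be an
extension of $K$.
\begin{enumerate}
\item[(a)] Let $\fa\neq0$ be maximal among the proper $H$-invariant
subalgebras of $\fn\otimes K'$. Then $\fa$ is an ideal, or it is an isolated
point of the $K$-variety of $H$-invariant subalgebras of $\fn$.
\item[(b)] Only finitely many subgroups of $\Aut(\fn\otimes K')$ of a given
finite order contain $H$, and their elements are algebraic over $K$.
\item[(c)] If {\rm(S1)} and {\rm(S2)} hold over $K$, and $K$ is algebraically
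closed in $K'$, then they hold over $K'$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Suppose that $\fa$ is not an ideal. Its normaliser is $H$-invariant, so
$\fa$ is self-normalising. We now extend scalars to the algebraic closure of
$K'$, keeping the same notation. The identity component $\mathbf A$ of the
stabiliser of $\fa$ in $\bN$ has Lie algebra $\fa$.

If $\mathbf A$ is not reductive, then by~(R2) there is an $H$-invariant proper
parabolic subalgebra $\mathfrak p$. The linear form
$x\mapsto\operatorname{tr}(\operatorname{ad}x|_{\mathfrak p})$ on
$\mathfrak p$ is non-zero and $H$-invariant. Hence $\mathfrak p^H\neq0$, which
is a contradiction. So $\mathbf A$ is reductive, and $\fn/\fa$ is a semisimple
$\fa$-module with no non-zero invariants. By~\cite{hs} we have
$H^1(\fa,\fn/\fa)=0$. The tangent space at $\fa$ to the variety of
$H$-invariant subalgebras therefore lies in
$$
Z^1(\fa,\fn/\fa)^H=B^1(\fa,\fn/\fa)^H\cong(\fn/\fa)^H=0.
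$$

(b) Fix an abstract finite group $Y$ containing $H$. Consider the $K$-variety
of homomorphisms from $Y$ to the automorphism group of $\fn$ that extend the
inclusion of $H$. A tangent vector at any point is a cocycle $Y\to\fn$
vanishing on $H$. It is the coboundary of some vector $v$, and $v\in\fn^H=0$.
So the variety is finite.

(c) The ideals and the isolated points in~(a) are algebraic over $K$. If one
of them is defined over $K'$, then it is defined over $K$. Thus (S1) holds
over $K'$. Let $Y$ be a finite subgroup of $G(K')$ containing $H$, so that
$Y=(Y\cap\bN(K')^+)H$. By~(b), a preimage in $\widetilde\bN(K')$ of an element
of $Y\cap\bN(K')^+$ is algebraic over $K$, and so it lies in
$\widetilde\bN(K)$. Hence $Y\leq G(K)$, and $Y=H$.
\end{proof}

The next result is not needed for Theorem~\ref{main}. It shows that the
definition of an arithmetic seed is a finite condition.

\begin{proposition}
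Suppose that $\fn$ and $H$ are defined over a number field $F$. There is a
finite Galois extension $F'/F$ such that, for $\sigma\in\Gal(\Qb/F)$ with
fixed field $K$, the restriction $\sigma|_{F'}$ determines whether
$(K,\fn\otimes K,H)$ is an arithmetic seed.
\end{proposition}
\begin{proof}
We may assume that $\fn^H=0$. By Lemma~\ref{rigid}(a), there is a finite set
of subalgebras of $\fn\otimes\Qb$ such that (S1) holds over $K$ exactly when
none of them is defined over $K$.

Assume (S1), and let $Y$ be a finite subgroup of $G(K)$ containing $H$. By
Jordan's Theorem, $Y$ has an abelian normal subgroup $B$ of index bounded in
terms of $\dim\fn$. Let $e$ be the order of the automorphism group of the root
system, and let $B^e$ be the group of $e$-th powers in $B$. Then $B^e$ fixes a
Cartan subalgebra pointwise. Its fixed subalgebra is thus non-zero and
$H$-invariant, and so $B^e=1$. Hence $|Y|$ is bounded in terms of $\dim\fn$.
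By Lemma~\ref{rigid}(b), there are finitely many possibilities for $Y$ as $K$
varies. Choose $F'$ so that the subalgebras above, and all preimages in
$\widetilde\bN$ of the elements of the groups $Y\cap\bN$, are defined
over $F'$.
\end{proof}

\begin{lemma}\label{descent}
Let $K'$ be a field of characteristic zero with procyclic absolute Galois
group, and put $K=K'\cap\Qb$. Suppose that $\fn'$ is defined over $K'$ and
that $(\fn',H)$ satisfies {\rm(S1)} and {\rm(S2)}. Then $\fn'$ has an
$H$-invariant $K$-form $\fn$, and $(K,\fn,H)$ is an arithmetic seed.
\end{lemma}
\begin{proof}
Let $\Omega$ be an algebraic closure of $K'$ and put
$\Delta=\Gal(\Omega/K')$. Semisimple Lie algebras over $\Omega$ are defined
over $\Qb$. Moreover, the conjugacy classes of homomorphisms from $H$ to their
automorphism groups are open, and so contain points defined over $\Qb$. Hence
$\fn'\otimes\Omega$ has an $H$-invariant $\Qb$-form $\fn_0$.

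Let $C$ be the centraliser of $H$ in $\Aut(\fn'\otimes\Omega)$. Since $H$
fixes no non-zero vector, $C$ is finite, and so $C$ preserves $\fn_0$. A
non-trivial element of $C$ that is defined over $K'$ would have a non-zero,
proper, $H$-invariant fixed subalgebra in $\fn'$. So by~(S1) there is no such
element.

Let $\theta\in\Delta$. The $\Qb$-forms $\fn_0$ and $\theta(\fn_0)$ become
isomorphic over $\Omega$ as Lie algebras with an action of $H$. By the
Nullstellensatz they are isomorphic over $\Qb$. Such an isomorphism extends to
an element of $C$, and therefore $\theta(\fn_0)=\fn_0$. Thus $\Delta$ acts
semilinearly and continuously on $\fn_0$.

An element of $\Delta$ that fixes $\Qb$ pointwise acts on $\fn_0$ as an
element $c$ of $C$. As $\Delta$ is abelian, $c$ commutes with $\Delta$. So $c$
is defined over $K'$, and $c=1$. The action on $\fn_0$ therefore factors
through $\Gal(\Qb/K)$. By Galois descent, $\fn=\fn_0^\Delta$ is an
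$H$-invariant $K$-form of $\fn'$. Conditions (S1) and (S2) pass from $K'$ to
$K$, and $K$ is the fixed field in $\Qb$ of a topological generator of
$\Delta$.
\end{proof}

We now produce finite quotients from an arithmetic seed. We use the following
theorem of Nori~\cite[Theorem~B]{nori}. Let $p$ be large in terms of $n$, and
let $Y\leq\GL_n(\F_p)$. Let $\bY$ be the algebraic group generated by the
one-parameter subgroups $t\mapsto\exp(t\log u)$, where $u\in Y$ has order $p$.
Then $Y$ contains every element of order $p$ in $\bY(\F_p)$.

\begin{proposition}\label{suffzero}
Let $H$ and $S$ be as in Theorem~$\ref{main}${\rm(ii)}. Then
$L=\langle S\rangle$ has homomorphisms $\pi_i:L\to G_i$ as in
Lemma~$\ref{limit}${\rm(b)}, where the $G_i$ have non-abelian composition
factors of unbounded order.
\end{proposition}
\begin{proof}
Let $K$ be the fixed field of $\sigma$. Choose a finitely generated subfield
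$E_0$ of $E$ such that $\fn$ and $H$ are defined over the number field
$F=E_0\cap\Qb$ and $L\leq G(E_0)$. Then $F\subseteq K$, and $E_0$ is the
function field of a geometrically integral $F$-variety $V$.

Let $F_1\subseteq F_2\subseteq\cdots$ be finite Galois extensions of $F$ with
union $\Qb$. By Chebotarev's Theorem there is an unramified prime of $F_i$, of
residue characteristic $p_i>i$, that lies over a prime of $F$ of degree one
and has Frobenius element $\sigma|_{F_i}$. Reduction at these primes embeds
$\Qb$ in $\prod\Fb_{p_i}/\U$, and $\sigma$ corresponds to the Frobenius map.
Hence the field $K'=\prod\F_{p_i}/\U$ satisfies $K'\cap\Qb=K$. By
Lemma~\ref{rigid}(c), conditions (S1) and (S2) hold over $K'$.

For large $i$ we may reduce $\fn$, $\bN$ and $H$ to obtain $\fn_i$, $\bN_i$
and a copy of $H$ over $\F_{p_i}$. Let $N_i$ be the image of
$\widetilde\bN_i(\F_{p_i})$, which is the subgroup of $\bN_i(\F_{p_i})$
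generated by the elements of order $p_i$. Put $G_i=N_iH$. Then
$G(K')=\prod G_i/\U$.

We claim that $H$ is maximal in $G_i$ for almost all $i$. Suppose instead that
$H<Y_iH<G_i$ for almost all $i$, where $Y_i$ is an $H$-invariant subgroup of
$N_i$. By~(S2), the group $Y=\prod Y_i/\U$ is infinite.

Suppose that $p_i\nmid|Y_i|$ for almost all $i$. Then $Y$ is virtually abelian
by Jordan's Theorem. The Lie algebra of its Zariski closure is a non-zero,
abelian, $H$-invariant subalgebra of $\fn\otimes K'$, contrary to~(S1).

So $p_i$ divides $|Y_i|$ for almost all $i$. Let $\bY_i$ be the group attached
to $Y_i\leq\GL(\fn_i)$ by Nori's theorem. Its generating one-parameter
subgroups preserve the Lie bracket, since this is expressed by polynomial
identities in $t$ of degree less than $p_i$ which hold on $\F_{p_i}$. Thus
$\bY_i$ is a non-trivial, connected, $H$-invariant $\F_{p_i}$-subgroup of
$\bN_i$. By~(S1) its Lie algebra is $\fn_i$ for almost all $i$. Then
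$\bY_i=\bN_i$, and so $Y_i=N_i$. This contradiction proves the claim.

By the Lang--Weil estimates, $V(K')$ is Zariski dense in $V$. As $K'$ is
$\aleph_1$-saturated, $V$ has a $K'$-point that is generic over $F$. Hence
$E_0$ embeds in $K'$ over $F$, and $L$ embeds in $G(K')$. Choose a finitely
generated subring $R$ of $K'$ over which $\fn$, $H$, $\widetilde\bN$ and lifts
of the generators of $L\cap\bN(K')^+$ are defined. Since $R$ is finitely
presented, its inclusion in $K'$ is induced by homomorphisms $R\to\F_{p_i}$
for almost all $i$. These give homomorphisms $\pi_i:L\to G_i$ that are the
identity on $H$. Each non-trivial element of $L$ has non-trivial image for
almost all $i$. As $L$ is countable, a subsequence has all the required
properties.
\end{proof}

\section{Seeds in positive characteristic}\label{secpos}

We keep the notation of Section~\ref{secmain}, with $\Psi=\tau\delta^b$. Let
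$m>\max(b,3)$ be a prime. We make $\F_{p^m}$ an admissible algebra, taking
$\vartheta(x)=x^{p^{(m+1)/2}}$ in the special case. In both cases $\vartheta$
has order $m$. Write $T_m=T_{\Psi^m}$.

\begin{lemma}\label{finitepoints}
There is an embedding of $\Lambda(\F_{p^m})$ in
$C_D(\Psi^m)/\langle\Psi^m\rangle$ that maps $T(\F_{p^m})$ onto $T_m$ and maps
$\Lambda$ onto
$$
\{x\in C_D(\Psi)\ |\ m\mbox{ divides }\deg x\}/\langle\Psi^m\rangle.
$$
The latter group contains every subgroup of $C_D(\Psi)/\langle\Psi^m\rangle$
of order less than $m$.
\end{lemma}
\begin{proof}
The ring $\Fb_p\otimes\F_{p^m}$ is a product of $m$ copies of $\Fb_p$, which
are permuted cyclically by $1\otimes\vartheta$. So $D(\F_{p^m})$ embeds in the
wreath product of $D$ with $\Z/m\Z$, and an element of degree $n$ shifts the
coordinates by $n$.

Since $b$ is prime to $m$, each coset of $\langle\Psi\rangle$ contains an
element of degree divisible by $m$, and this element is unique modulo
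$\langle\Psi^m\rangle$. It is a tuple $(x_j)$ in the base group $D^m$. It
commutes with $\Psi$ exactly when $x_{j+b}=\Psi x_j\Psi^{-1}$ for all $j$. In
that case it is determined by $x_0$, and $x_0$ commutes with $\Psi^m$. The
required embedding sends the coset to $x_0\langle\Psi^m\rangle$.

The same calculation in $\widetilde\bX$ identifies $T(\F_{p^m})$ with $T_m$.
The elements of $\Lambda$ correspond to the constant tuples, which gives the
stated image. This image is a normal subgroup of index $m$ in
$C_D(\Psi)/\langle\Psi^m\rangle$, and the last assertion follows.
\end{proof}

The next proof uses two known results. The first is due to Burgoyne, Griess
and Lyons~\cite[Theorem~1]{bgl}: if $T_0$ is not $A_1(2)$, $A_1(3)$ or
${}^2B_2(2)$, then every proper subgroup of $T_m$ containing $T_0$ lies in
$\bX^\Psi$. As $m$ is an odd prime, the same holds for $A_1(3)$ by Dickson's
list of subgroups of $\PSL_2(3^m)$. The second is Scott's Lemma~\cite{scott}:
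a subdirect subgroup of a direct product of non-abelian simple groups is a
direct product of full diagonal subgroups with disjoint supports.

\begin{lemma}\label{maximal}
If $(\bX,\Psi,H)$ is a subfield seed, then $H$ is maximal in $G(\F_{p^m})$ for
all large primes $m$.
\end{lemma}
\begin{proof}
Let $Z$ be the finite centre of the group $\widetilde\bX$, and assume that
$m\nmid|Z|$. The first cohomology of the cyclic group
$\langle\Psi\rangle/\langle\Psi^m\rangle$ with coefficients in $Z^{\Psi^m}$
vanishes. Hence a $\Psi$-fixed element of $T_m$ has a $\Psi$-fixed preimage in
$\widetilde\bX$, and so $\bX^\Psi\cap T_m=T_0$. By the result quoted above,
$T_0$ is maximal in $T_m$.

Put $N=T_m^k$ and suppose that $H\leq Y\leq NH$, so that $Y=(Y\cap N)H$. Each
projection of $Y\cap N$ to a simple factor of $N$ contains $T_0$, and so it is
$T_0$ or $T_m$. These projections are permuted transitively by $H$. If all of
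them are $T_0$, then $Y\cap N=T_0^k$ and $Y=H$. Otherwise $Y\cap N$ is
subdirect. It meets each simple factor non-trivially, because it contains
$T_0^k$. So all the diagonal subgroups in Scott's Lemma have support of size
one, and $Y=NH$. Finally, $H\neq NH$ when $m$ is large.
\end{proof}

To specialise admissible fields we use a theorem of Hrushovski, in the form
proved by Varshavsky~\cite[Theorem~0.1]{var}. Let $V$ and $W$ be geometrically
irreducible varieties over $\F_p$, and let $c_1,c_2:W\to V$ be dominant
morphisms. Then, for all large $n$, there is a point $x\in W(\Fb_p)$ such that
$c_2(x)$ is the image of $c_1(x)$ under the $p^n$-power Frobenius map.

\begin{proposition}\label{suffpos}
Let $H$ and $S$ be as in Theorem~$\ref{main}${\rm(iii)}. Then
$L=\langle S\rangle$ has homomorphisms $\pi_i:L\to G_i$ as in
Lemma~$\ref{limit}${\rm(b)}, where the $G_i$ have non-abelian composition
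factors of unbounded order.
\end{proposition}
\begin{proof}
The group $L$ is generated by $H$ and finitely many elements of $T(E)^k$.
Choose $\Psi$-fixed lifts of the coordinates of these elements to
$\widetilde\bX(\bar E)$. They are defined over $\Fb_p\otimes R_0$ for some
subring $R_0=\F_p[a_1,\ldots,a_r]$ of $E$. After adjoining the
$\vartheta(a_j)$, we may assume that $\vartheta(R_0)\subseteq R_0$. The
perfect closure $R$ of $R_0$ is then admissible, and $L\leq G(R)$. The variety
$V=\operatorname{Spec}R_0$ is geometrically irreducible, because $\F_p$ is
algebraically closed in $E$.

Let $L_0$ be a finite set of non-trivial elements of $L$. There is a non-zero
$a\in R_0$ such that the elements of $L_0$ remain non-trivial under every
homomorphism of admissible algebras $R\to\F_{p^m}$ that does not kill $a$.
Indeed, for each element it suffices that at most one specified coefficient in
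$R$ remains non-zero, and we take a suitable $p$-power of the product of these
coefficients.

Let $W$ be the open subset of $V$ on which $a\neq0$, and let $m$ be a large
prime. In the ordinary case $W$ has an $\F_{p^m}$-point, by the Lang--Weil
estimates. In the special case, apply the theorem above with $n=(m+1)/2$, with
$c_1$ the inclusion, and with $c_2$ induced by the injective map $\vartheta$.
We obtain a homomorphism $x:R_0\to\Fb_p$ such that $x(a)\neq0$ and
$x(\vartheta(y))=x(y)^{p^n}$ for all $y$. Applying this identity twice gives
$x(y)^p=x(y)^{p^{m+1}}$, so $x$ takes its values in $\F_{p^m}$.

In both cases the point extends to a homomorphism of admissible algebras
$R\to\F_{p^m}$. This induces a homomorphism $L\to G(\F_{p^m})$ that is the
identity on $H$ and kills no element of $L_0$. Now let $L_0$ run through an
increasing sequence of finite sets with union $L\setminus\{1\}$, let $m$ tend
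to infinity, and apply Lemma~\ref{maximal}.
\end{proof}

\section{The proof of Theorem~\ref{main}}\label{secproof}

\begin{proof}[The proof of Theorem~$\ref{main}$]
The graphs in~(ii) and~(iii) are limit graphs, by
Propositions~\ref{suffzero} and~\ref{suffpos} and Lemma~\ref{limit}(b). For
the graphs in~(i), apply Lemma~\ref{limit}(b) with $H=1$ to the homomorphisms
$$
\Z^n\to\Z/p_i\Z,\qquad
(x_1,\ldots,x_n)\mapsto x_1+x_2i+\cdots+x_ni^{n-1},
$$
where $p_i$ is a prime greater than $i^n$.

Conversely, let $\Gamma$ be the limit of finite vertex-primitive graphs
$\Gamma_i$. We may assume that they all have the same valency $d$. Put
$G_i=\Aut\Gamma_i$ and let $H_i$ be a vertex stabiliser. The group $G_i$ has a
non-trivial suborbit of length at most $d$. By the Sims Conjecture, proved
in~\cite{cpss}, $|H_i|\leq h$ for some $h$ depending only on $d$. Also
$|G_i|\to\infty$. By Lemma~\ref{limit}(a) we have $\Gamma\cong\Cos(H,S)$,
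where $H=\prod H_i/\U$ and $S$ is a connection set in $G^*=\prod G_i/\U$.

By Lemma~\ref{ons} and Proposition~\ref{field}, one of the following three
cases holds for almost all $i$. In each case we may take all bounded
parameters to be independent of $i$.

{\em Case 1: the groups $G_i$ are affine.} The dimension is bounded, so the
characteristic tends to infinity. Hence $G^*=V\rtimes H$, where $V$ is a
torsion-free abelian group. The subgroup $\langle S\rangle\cap V$ has finite
index in $\langle S\rangle$, and so it is free abelian of finite rank. It acts
regularly on the vertices of $\Gamma$. Thus~(i) holds.

{\em Case 2: Proposition~$\ref{field}${\rm(a)} holds.} The socle of $G_i$ is
$N_i=T_{\Phi_i}^k$, where $f=\deg\Phi_i$ is fixed and the characteristic $p_i$
tends to infinity. In particular, the algebraic group $\bX_i$ is ordinary. The
group $D$ acts semilinearly on $\Lie\bX_i$. Hence $\Aut T_{\Phi_i}$ acts
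faithfully on $(\Lie\bX_i)^{\Phi_i}$, which is a simple Lie algebra over
$\F_{p_i}$ when $p_i$ is large. Let $\fn_i$ be the direct sum of $k$ copies of
this algebra. Then $G_i\leq\Aut\fn_i$, and $H_i$ is transitive on the simple
ideals of $\fn_i$.

The adjoint group $\bN_i$ of $\fn_i$ is an $\F_{p_i}$-form of $\bX_i^{kf}$,
and $N_i$ is the image of $\widetilde\bN_i(\F_{p_i})$. Taking ultraproducts,
we obtain a semisimple Lie algebra $\fn'$ over the field
$K'=\prod\F_{p_i}/\U$. Its dimension is bounded in terms of $h$. If $\bN'$ is
its adjoint group, then $G^*=\bN'(K')^+H$.

We verify (S1) and (S2) over $K'$. A finite subgroup of $G^*$ properly
containing $H$ would give subgroups of bounded order properly containing
$H_i$, for almost all $i$. As $H_i$ is maximal, (S2) holds.

Let $\fa=\prod\fa_i/\U$ be a non-zero $H$-invariant subalgebra of $\fn'$. Its
stabiliser in $\widetilde\bN'$ is a $K'$-group whose Lie algebra contains
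$\fa$. A connected linear algebraic group over a field of characteristic zero
has a dense set of rational points. So the stabiliser of $\fa$ in $G^*$ is
infinite. For almost all $i$, the stabiliser of $\fa_i$ in $G_i$ therefore
properly contains $H_i$, and so it is $G_i$. Thus $\fa$ is invariant under the
dense subgroup $\bN'(K')^+$, and hence it is an ideal. As $H$ is transitive on
the simple ideals, $\fa=\fn'$. This proves~(S1).

The absolute Galois group of $K'$ is $\widehat\Z$. By Lemma~\ref{descent},
the pair $(\fn',H)$ comes from an arithmetic seed over $K=K'\cap\Qb$.
Thus~(ii) holds with $E=K'$.

{\em Case 3: Proposition~$\ref{field}${\rm(b)} holds.} After conjugation we
may assume that $\bX$, $p$, $k$ and $\Psi=\tau\delta^b$ are fixed, and that
$\Phi_i=\Psi^{m_i}$ for primes $m_i$ tending to infinity. By
Lemmas~\ref{ons} and~\ref{finitepoints}, we have
$T_0^k\leq H_i\leq\Lambda\wr\sy k$, and $H_i$ is transitive on the
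coordinates. There are finitely many such groups, so we may assume that
$H_i=H$ for all $i$. Then $(\bX,\Psi,H)$ is a subfield seed, and
$G_i=G(\F_{p^{m_i}})$.

Let $E=\prod\F_{p^{m_i}}/\U$. This is an admissible field, and $\F_p$ is
algebraically closed in it because the $m_i$ are primes tending to infinity.
For any admissible algebra $R$, the element $\Psi^6$ acts on
$\widetilde\bX(\bar R)$ as a fixed power of the Frobenius map of the factor
$\Fb_p$. Hence $\widetilde\bX(\bar R)^\Psi$ lies in
$\widetilde\bX(\F_{p^e}\otimes R)$ for some $e$ independent of $R$. It is
defined there by equations in the coordinates and their images under
$\vartheta^{\pm1}$. So the functor $G$ commutes with ultraproducts, and
$G^*=G(E)$. Thus~(iii) holds.

The bounds on $|H|$ and $\dim\fn$ were obtained in the course of the proof.
\end{proof}

\begin{proof}[The proof of Theorem~$\ref{thA}$]
In each case of Theorem~\ref{main} we have $\Gamma\cong\Cos(H,S)$, where
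$L=\langle S\rangle$ is a finitely generated linear group that satisfies the
hypotheses of Lemma~\ref{limit}(b). This proves~(i).

A finitely generated linear group is defined over a finitely generated field,
so there are only countably many such groups up to isomorphism. Each has
countably many finite subsets. Hence there are only countably many limit
graphs.

If $\Gamma$ is not a Cayley graph of $\Z^n$, then
Proposition~\ref{suffzero} or~\ref{suffpos} applies. So $L$ has finite
quotients with non-abelian composition factors of unbounded order, and
therefore $L$ is not virtually soluble. By the Tits alternative~\cite{tits},
$L$ contains a non-abelian free group. Since $\Gamma$ is quasi-isometric to
$L$, it is non-amenable. This proves~(ii).
\end{proof}

\end{document}
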